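\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\RSA}{\mbox{\sc RSA}}
\newcommand{\DMCD}{\mbox{\sc DMCD}}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\Round}{\mbox{\sc Round}}
\newcommand{\rd}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of optimal competitiveness for the\\
Rectilinear Steiner Arborescence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kantor and Kutten showed that the competitive ratio of the online
\emph{Rectilinear Steiner Arborescence} problem ($\RSA$) with $N$ terminals is
$\Theta(\frac{\log N}{\log\log N})$. They also settled its network counterpart,
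Directed Multimedia Content Delivery ($\DMCD$), in terms of both $N$ and the network
size. We give a short, self-contained proof of these results. One three-step online
algorithm handles both problems. It is compared with the optimum directly, by two
applications of one observation about disjoint squares. No pseudo online algorithm is
simulated, and no instance is translated from one problem to the other. We also prove
the lower bound, in a form that covers randomized algorithms.
\end{abstract}

\paragraph*{Keywords:} Online Algorithm, Steiner Arborescence, Content Delivery

\section{Introduction}

A Steiner arborescence joins a root to given terminals by paths that lead away from
the root. When one direction in the plane stands for time, it describes how a file is
stored and forwarded to the users who ask for it \cite{PRR,CHM}. An online algorithm
must then decide where to keep copies before it knows where they will be needed. We
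consider a continuous and a discrete form of this question.

\paragraph*{The \emph{RSA} problem:}
The input consists of \emph{requests} $r_i=(x_i,t_i)$, $i=1,\dots,N$, with nonnegative
real coordinates. A solution is a finite union of horizontal and vertical segments that
contains a \emph{monotone} path from the origin to every request, that is, a path along
which neither coordinate decreases. Its cost is its length. The discrete problem,
$\DMCD$, is posed on a grid of width $n$ and is defined in Section~\ref{sec:prelim}.

\paragraph*{The \emph{online} version of \emph{RSA} \cite{BC}:}
Requests arrive one by one, with $0=t_0\le t_1\le\dots\le t_N$. On seeing $r_i$, the
algorithm must extend its solution to reach $r_i$. It may not erase anything, and it
may not draw below height $t_{i-1}$. The number $N$ is not known in advance.

\paragraph*{Additional related works.}
Offline $\RSA$ is NP-hard \cite{SS}, and has a $2$-approximation \cite{RSHS} and a PTAS
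\cite{LR}. For online $\RSA$, Berman and Coulston \cite{BC} proved the bounds
$O(\log N)$ and $\Omega(\sqrt{\log N})$. The content delivery problem is due to
Papadimitriou, Ramanathan and Rangan \cite{PRR}. It was studied further by Charikar,
Halperin and Motwani \cite{CHM} and, on general networks, by Bar-Yehuda et al.\
\cite{BKKR}. Kantor and Kutten found the optimal ratios, first when horizontal segments
may be traversed in both directions \cite{KK14}, and then for $\RSA$ and $\DMCD$
\cite{KK15}.

\paragraph*{On the relation between this paper and \cite{KK15}.}
The upper bound of \cite{KK15}, which is the only earlier proof we know of, has four
parts. First, a \emph{pseudo online} algorithm, one that may draw in the past, is shown
to be a constant approximation. This is the hardest part: the balls assigned to its
requests can overlap, and the overlaps are controlled through a forest of balls.
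Second, an online algorithm for $\DMCD$ simulates it, and the stored copies are charged
to the simulated solution. Third, this algorithm is transformed into one for $\RSA$.
Fourth, the result is transformed back to $\DMCD$.

Our point of departure is a different notion of radius. We take the distance over which
\emph{the online algorithm itself} delivers to a request, and divide it by $2\delta$,
where $\delta$ is of the order of the desired ratio. The division costs a factor that we
can afford. In return, the squares defined by these radii are disjoint, tiny ones aside,
for a very short reason (Lemma~\ref{lem:radii}). Nothing is left to simulate, and the
argument does not depend on whether the coordinates are integers.

Several ingredients are borrowed. The use of scales that are powers of $\delta$, with
copies kept for a time proportional to the scale, comes from \cite{KK15}. So do the
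resulting balance between storage and delivery, and the term \emph{tail}. Giving each
request a horizontal \emph{base}, so that regions below the requests become disjoint,
goes back to Algorithm {\sc Triangle} of \cite{CHM}. Packing one scale at a time is
standard for online Steiner trees (see \cite{AA}). Restarting with rapidly growing
guesses of $N$ is used in \cite{KK14,KK15}. The adversary of Section~\ref{sec:lower} is
that of \cite{KK15}. There we add only an accounting that is valid in the continuous
model and for randomized algorithms.

\paragraph*{Our contributions.}
We prove the following theorem from first principles. For deterministic algorithms it
is the main result of \cite{KK15}.

\begin{theorem}\label{thm:main}
Let $m=N$ for $\RSA$, and let $m=\min\{N,n\}$ for $\DMCD$ on $n$ nodes. Each of the two
problems has a deterministic $O(\frac{\log m}{\log\log m})$-competitive online
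algorithm, which does not know $N$. Every online algorithm, even a randomized one facing
an oblivious adversary, has competitive ratio $\Omega(\frac{\log m}{\log\log m})$ on
inputs with at most $N$ requests.
\end{theorem}

\paragraph*{Paper structure.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:round} describes and
analyzes Algorithm $\Round$, which needs an upper bound on $m$. Section~\ref{sec:opt}
removes this need, and Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{The $\DMCD$ problem.}
A directed line has nodes $0,\dots,n-1$, and node $0$ holds a file at time $0$. (Nodes to
the left of the initial holder would be unreachable, so we omit them.) The
network$\times$time grid consists of the integer points $(x,t)$ with $0\le x<n$ and
$t\ge0$. It has a \emph{delivery} edge from $(x,t)$ to $(x+1,t)$ and a \emph{storage}
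edge from $(x,t)$ to $(x,t+1)$, each of cost $1$. The requests are distinct grid points
other than the origin. A solution is a set of edges containing a path from the origin to
every request. It is therefore also an $\RSA$ solution, of the same cost.

\paragraph*{Online $\DMCD$.}
Each request of time $t$ must be served on arrival, by delivery edges of time $t$. A
clock then announces the end of time $t$, and the algorithm chooses its storage edges
from time $t$ to time $t+1$. The process stops after the last request.

\paragraph*{General definitions and notations.}
We treat the two problems together, and set $n=\infty$ for $\RSA$, so that
$m=\min\{N,n\}$ in both. Let $\opt$ be the optimal cost in the problem at hand, and let
$X=\max_i x_i$. Then $X\le\opt$ and $t_N\le\opt$. In $\DMCD$ we also have $N\le\opt$,
since each request needs its own incoming edge. For $\lambda>0$, the \emph{square} of
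side $\lambda$ at $r_i$ is
\[
Q(r_i,\lambda)=(x_i-\lambda,\,x_i]\times(t_i-\lambda,\,t_i].
\]
We need just one more lower bound on $\opt$.

\begin{observation}[``Disjoint squares'']\label{obs:pack}
Suppose that the squares $Q(r_i,\lambda_i)$, $i\in I$, are pairwise disjoint, and that
$0<\lambda_i\le x_i$ for all $i\in I$. Then $\sum_{i\in I}\lambda_i\le\opt$.
\end{observation}
\begin{proof}
An optimal solution contains a monotone path to $r_i$, of length
$x_i+t_i\ge\lambda_i$. The last $\lambda_i$ units of this path lie in
$Q(r_i,\lambda_i)$, except possibly for one endpoint.
\end{proof}

\section{Algorithm $\Round$}\label{sec:round}

Fix an integer $\delta\ge2$ and let $K=\delta^\delta$. A \emph{scale} is a number
$\delta^k$, where $k$ is any integer in $\RSA$ and any nonnegative integer in $\DMCD$.
For a scale $s$, let $\rd{z}{s}=s\lfloor z/s\rfloor$ be $z$ rounded down to a multiple
of $s$.

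The algorithm draws the vertical \emph{axis} $x=0$, one horizontal segment per request,
and vertical segments called \emph{tails}. We say that a position $u$ \emph{has a copy
for $r_i$} if $(u,t_i)$ lies on the axis or on a tail drawn for an earlier request.
Algorithm $\Round_\delta$ handles $r_i$ as follows.

\begin{itemize}
\item[(R1)] Extend the axis up to $(0,t_i)$.

\item[(R2)] Let $u_i$ be the largest position $u\le x_i$ that has a copy for $r_i$. Draw
the horizontal segment from $(u_i,t_i)$ to $r_i$. Define the \emph{radius} and the
\emph{base} of $r_i$ by
\[
\rho_i=\frac{x_i-u_i}{2\delta},\qquad B_i=[x_i-\rho_i,\,x_i].
\]

\item[(R3)] For every scale $s$ with $x_i/K<s\le x_i$ and every $z\in B_i$, draw the
tail of scale $s$ from $(\rd{z}{s},\,t_i)$ to $(\rd{z}{s},\,t_i+s)$.
\end{itemize}

Step (R3) uses at most $\delta$ scales, and draws at most $\rho_i/s+2$ distinct tails of
scale $s$. Whatever is already in the solution is not drawn, or paid for, a second time.
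In $\DMCD$ all the segments have integer endpoints, and the axis and the tails are laid
one storage edge at a time, as the clock advances. Thus the algorithm is online in both
models.

\begin{observation}[``Rounding a base point gives a copy'']\label{obs:copy}
Let $j<i$ and $z\in B_j$, and let $s>x_j/K$ be a scale with $t_i\le t_j+s$. Then
$\rd{z}{s}$ has a copy for $r_i$.
\end{observation}
\begin{proof}
If $s\le x_j$, then step (R3) for $r_j$ drew a suitable tail. Otherwise $\rd{z}{s}=0$.
\end{proof}

A tail may start to the left of the segment drawn in (R2). The next lemma shows that it
is connected nevertheless.

\begin{lemma}[``Feasibility'']\label{lem:feasible}
After each request, the solution contains a monotone path from the origin to every point
drawn so far.
\end{lemma}
\begin{proof}
We use induction on $i$. Steps (R1) and (R2) clearly preserve the property. Consider a
tail of $r_i$ that starts at $(p,t_i)$, where $p=\rd{z}{s}$ and $z\in B_i$. If
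$p\ge u_i$, this point lies on the segment drawn in (R2).

Otherwise $0\le p<u_i\le z<p+s$, so $u_i$ is not a multiple of $s$ and, in particular,
$u_i\ne0$. Hence $(u_i,t_i)$ lies on an earlier tail: $u_i=\rd{z'}{s'}$ for some $j<i$,
some $z'\in B_j$, and some scale $s'>x_j/K$ with $t_i\le t_j+s'$. As $u_i$ is a multiple
of $s'$ but not of $s$, we have $s'<s$. So $s$ is a multiple of $s'$, and
$\rd{z'}{s}=\rd{u_i}{s}=p$. By Observation~\ref{obs:copy}, $p$ has a copy for $r_i$.
Thus $(p,t_i)$ is reachable already.
\end{proof}

\subsection{Analysis of $\Round$}

Assume in this subsection that $m\le K$. We set a threshold below which radii are
negligible:
\[
\eps=X/K\quad\text{in }\RSA,\qquad\qquad \eps=\max\{1,X/K\}\quad\text{in }\DMCD.
\]
It satisfies
\begin{equation}\label{eq:eps}
N\eps\le\opt.
\end{equation}
Indeed, if $N\le K$, then $NX/K\le X\le\opt$, and in $\DMCD$ also $N\le\opt$. If $N>K$,
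then the problem is $\DMCD$ and $X<n\le K$, so $N\eps=N\le\opt$.

\paragraph*{Delivery cost analysis.}
Let $\sigma_i=\max\{\rho_i,\eps\}$.

\begin{lemma}\label{lem:radii}
$\sum_{i}\sigma_i\le2\,\opt$.
\end{lemma}
\begin{proof}
By \eqref{eq:eps}, the requests with $\rho_i\le\eps$ contribute at most $\opt$. By
Observation~\ref{obs:pack}, it suffices to show that the squares $Q(r_i,\rho_i)$ of the
other requests are pairwise disjoint.

Suppose that two of them, with indices $j<i$, share a point $(z,t)$. Then
\[
z\in B_j,\qquad x_i-\rho_i<z\le x_i,\qquad t_i-\rho_i<t\le t_j .
\]
Let $s$ be the power of $\delta$ with $\rho_i\le s<\delta\rho_i$. Since $s>\eps$, it is
a scale and $s>x_j/K$. Also $t_i<t_j+s$. By Observation~\ref{obs:copy}, $\rd{z}{s}$ has
a copy for $r_i$. But
\[
x_i\ \ge\ \rd{z}{s}\ >\ z-s\ >\ x_i-2\delta\rho_i\ =\ u_i,
\]
which contradicts the choice of $u_i$ in (R2).
\end{proof}

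\paragraph*{Analysis of the storage cost.}
A tail of scale $s$ drawn for $r_i$ is \emph{short} if $s\le\sigma_i$, and \emph{long}
otherwise. Each request will pay for its own short tails, while long tails are shared by
nearby requests.

\begin{lemma}\label{lem:tails}
The union of all the tails has length at most $22\,\delta\cdot\opt$.
\end{lemma}
\begin{proof}
The short tails of $r_i$ of scale $s$ have total length at most
$\rho_i+2s\le3\sigma_i$. Each request uses at most $\delta$ scales, so by
Lemma~\ref{lem:radii} all the short tails together cost at most $6\delta\cdot\opt$.

The scale of a long tail lies in $(X/K,X]$, an interval that contains at most $\delta$
scales. Fix such a scale $s$. Tile the plane by the cells
$[as,(a+1)s)\times[bs,(b+1)s)$, with $a,b\in\mathbb Z$. Call a cell \emph{occupied} if
it contains a request that draws a long tail of scale $s$, and let $c$ be the number of
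occupied cells. Every such request has $\rho_i<s\le x_i$. So if it lies in cell $(a,b)$,
its tails of scale $s$ lie in
\[
\{(a-1)s,\ as\}\times[bs,\,(b+2)s],
\]
a set of length $4s$. Hence the long tails of scale $s$ cost at most $4sc$.

At least $c/4$ occupied cells agree in the parities of both $a$ and $b$. Choose from each
of them one request that draws a long tail of scale $s$. Any two chosen requests differ
by more than $s$ in some coordinate, so their squares of side $s$ are disjoint.
Observation~\ref{obs:pack} gives $sc/4\le\opt$, that is, $4sc\le16\,\opt$. Summing over
the scales, the long tails cost at most $16\delta\cdot\opt$.
\end{proof}

\begin{theorem}\label{thm:round}
If $m\le\delta^\delta$, then the cost of $\Round_\delta$, excluding the axis, is at most
$26\,\delta\cdot\opt$.
\end{theorem}
\begin{proof}
The horizontal segments cost at most $2\delta\sum_i\rho_i\le4\delta\cdot\opt$, by
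Lemma~\ref{lem:radii}. Add Lemma~\ref{lem:tails}.
\end{proof}

\section{Optimal algorithm for $\RSA$ and for $\DMCD$}\label{sec:opt}

Algorithm $\Round_\delta$ does not use $X$, so only $\delta$ remains to be chosen. Let
$\delta(i)$ be the least $\delta\in\{2,4,8,\dots\}$ with
$\delta^\delta\ge\min\{i,n\}$. The final algorithm passes $r_i$ to
$\Round_{\delta(i)}$. The runs for different values of $\delta$ share the axis, and each
of them ignores the requests and the tails of the others.

\begin{theorem}\label{thm:upper}
This algorithm is $O(\frac{\log m}{\log\log m})$-competitive for $\RSA$ and for $\DMCD$.
\end{theorem}
\begin{proof}
The solution is feasible by Lemma~\ref{lem:feasible}. If $r_i$ is the last request
passed to $\Round_\delta$, then that run receives at most $i$ requests, and
$\min\{i,n\}\le\delta^\delta$. So Theorem~\ref{thm:round} applies to it. The optimum for
a subset of the requests is at most $\opt$. With $\Delta=\delta(N)$, the total cost is
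therefore at most
\[
t_N+26\,(2+4+\dots+\Delta)\,\opt\ \le\ 52\,\Delta\cdot\opt .
\]
Finally, either $\Delta=2$ or $(\Delta/2)^{\Delta/2}<m$. Hence
$\Delta=O(\frac{\log m}{\log\log m})$.
\end{proof}

\section{Lower bound for $\RSA$ and for $\DMCD$}\label{sec:lower}

Following \cite{KK15}, the adversary walks up the diagonal and places an extra request
wherever the algorithm keeps too little to the left of it.

\begin{theorem}\label{thm:lower}
Let $\delta\ge2$ be an integer and let $K=\delta^\delta$. For every online algorithm for
$\RSA$, or for $\DMCD$ with $n\ge3K$, possibly randomized, there is a fixed input with at
most $3K$ requests on which its expected cost is at least $\frac{\delta}{24}\,\opt$.
\end{theorem}
\begin{proof}
The input is built in rounds $t=1,\dots,2K$. Round $t$ opens with the request $(t,t)$.
If $t\le K$, it has no other request. If $t>K$, consider the disjoint windows
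\[
W_k=(t-\delta^{k+1},\,t-\delta^k]\times(t-1,\,t],\qquad k=0,\dots,\delta-1,
\]
and let $\ell_k$ be the length of the algorithm's solution inside $W_k$ just after it has
served $(t,t)$. If $\E\ell_k\ge1/2$ for all $k$, the round ends. Otherwise, choose some
$k$ with $\E\ell_k<1/2$, and add the request $(t-\delta^k,t)$. These choices depend on
expectations only, so the input does not depend on the outcome of the algorithm's coin
tosses.

An offline solution follows a staircase through the points $(t,t)$. It reaches an extra
request $(t-\delta^k,t)$ vertically from $(t-\delta^k,t-\delta^k)$. Thus
$\opt\le\sum_t a_t$, where $a_t=2+\delta^k\le3\delta^k$ in a round with an extra
request, and $a_t=2$ in any other round.

Let $A_t$ be the length of the algorithm's final solution in the strip of heights
$(t-1,t]$. We claim that
\begin{equation}\label{eq:strip}
\E A_t\ \ge\ \frac{\delta}{12}\,a_t\qquad\text{for all }t>K .
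\end{equation}
If round $t$ has no extra request, then $\E A_t\ge\sum_k\E\ell_k\ge\delta/2$, which
suffices. Suppose that it has the extra request $(t-\delta^k,t)$. By Markov's inequality,
$\ell_k<1$ with probability at least $1/2$. In that event, consider a monotone path to
the extra request. Its vertical segments have total length $1$ in the strip. All of this
length is included in the solution by the time $(t,t)$ has been served, because nothing
can be drawn below height $t$ afterwards. Since $\ell_k<1$, the part of the path in the
strip is not contained in $W_k$. It therefore has a point with
$x\le t-\delta^{k+1}$, and so $A_t\ge\delta^{k+1}-\delta^k\ge\delta^{k+1}/2$. Hence
$\E A_t\ge\delta^{k+1}/4$, and \eqref{eq:strip} follows.

The strips are disjoint, and $\sum_{t\le K}a_t=2K\le\sum_{t>K}a_t$. So the expected cost
of the algorithm is at least
$\frac{\delta}{12}\sum_{t>K}a_t\ge\frac{\delta}{24}\,\opt$.
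\end{proof}

For $m\ge12$, apply Theorem~\ref{thm:lower} with the largest integer $\delta$ such that
$3\delta^\delta\le m$. This $\delta$ is $\Omega(\frac{\log m}{\log\log m})$. Together
with Theorem~\ref{thm:upper}, this proves Theorem~\ref{thm:main}.

{\small
\begin{thebibliography}{10}

\bibitem{AA}
N.~Alon and Y.~Azar.
On-line Steiner trees in the Euclidean plane.
\emph{Discrete \& Computational Geometry}, 10, 1993.

\bibitem{BKKR}
R.~Bar-Yehuda, E.~Kantor, S.~Kutten and D.~Rawitz.
Growing half-balls: minimizing storage and communication costs in CDNs.
In \emph{Proc.\ ICALP}, 2012.

\bibitem{BC}
P.~Berman and C.~Coulston.
On-line algorithms for Steiner tree problems.
In \emph{Proc.\ STOC}, 1997.

\bibitem{CHM}
M.~Charikar, D.~Halperin and R.~Motwani.
The dynamic servers problem.
In \emph{Proc.\ SODA}, 1998.

\bibitem{KK14}
E.~Kantor and S.~Kutten.
Optimal competitiveness for Symmetric Rectilinear Steiner Arborescence and related
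problems.
In \emph{Proc.\ ICALP}, 2014. arXiv:1307.3080.

\bibitem{KK15}
E.~Kantor and S.~Kutten.
Optimal competitiveness for the Rectilinear Steiner Arborescence problem.
In \emph{Proc.\ ICALP}, 2015. arXiv:1504.08265.

\bibitem{LR}
B.~Lu and L.~Ruan.
Polynomial time approximation scheme for the rectilinear Steiner arborescence problem.
\emph{Journal of Combinatorial Optimization}, 4, 2000.

\bibitem{PRR}
C.~H.~Papadimitriou, S.~Ramanathan and P.~V.~Rangan.
Information caching for delivery of personalized video programs on home entertainment
channels.
In \emph{Proc.\ IEEE International Conference on Multimedia Computing and Systems}, 1994.

\bibitem{RSHS}
S.~K.~Rao, P.~Sadayappan, F.~K.~Hwang and P.~W.~Shor.
The rectilinear Steiner arborescence problem.
\emph{Algorithmica}, 7, 1992.

\bibitem{SS}
W.~Shi and C.~Su.
The rectilinear Steiner arborescence problem is NP-complete.
In \emph{Proc.\ SODA}, 2000.

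\end{thebibliography}
}

\end{document}
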